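\documentclass[pra,aps,amsmath,amssymb,onecolumn]{revtex4-2}
\begin{document}
\title{Survival and splitting of the kicked one-dimensional spin-orbit coupled quantum droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present rigorous results on a one-dimensional spin-orbit coupled quantum droplet whose components receive opposite velocities $\pm v$. Simulations show a change from a breathing droplet to moving fragments as $v$ grows. We establish both regimes from the extended Gross-Pitaevskii equations, for arbitrary spin-orbit and Rabi couplings. (i) After a weak kick, a mirror-symmetric ground state loses at most $O(v^2)$ atoms during its entire evolution. (ii) After a strong kick, all but $O(v^{-2})$ atoms recede from the center, at least up to times $\exp(cv^2)$. Under an explicit energy condition they contain self-bound droplets. If either coupling vanishes, we prove that the splitting is permanent. We also prove permanent splitting of the bright droplet in the limit where both couplings are strong. In that limit, and at zero Rabi coupling, we obtain explicit lower bounds on the critical velocity.
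\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can turn a binary Bose-Einstein condensate (BEC) into a self-bound liquid. Petrov predicted such quantum droplets (QDs) from the Lee-Huang-Yang (LHY) energy~\cite{Petrov2015}, and they were soon observed~\cite{Cabrera2018,Semeghini2018}. In one dimension the LHY term is attractive and the droplet profile is known exactly~\cite{Petrov2016}. Astrakharchik and Malomed simulated the breakup of these droplets and related it to their surface energy~\cite{Astrakharchik2018}. Tononi et al. included spin-orbit (SO) and Rabi couplings and found bright and stripe states~\cite{Tononi2019}.

The response of SO coupled QDs to a velocity kick has been explored numerically. Gangwar et al. found that the droplet breathes at small velocity and splits at large velocity~\cite{Gangwar2022}, and that the critical velocity $v_c$ falls as the mean-field repulsion grows~\cite{Gangwar2023}. A later study found that $v_c$ first rises and then falls with the atom number~\cite{Gangwar2024}. It also reported a droplet that splits at $t\sim40$ and recombines at $t\sim180$. Separation in a finite run therefore does not settle the fate of the fragments. Recently Kaur et al. computed traveling droplets and their spectra~\cite{Kaur2026}.

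On the analytical side, Kaup et al. estimated the splitting threshold of a cubic vector soliton with a Gaussian ansatz~\cite{Kaup1993}. Abou Salem et al. controlled fast soliton collisions up to times of order $\log v$~\cite{AbouSalem2009}. Martel et al. proved that well separated solitons are stable for all times when the nonlinearity is sufficiently flat at zero density~\cite{Martel2006}. These theorems do not cover the kicked QD. Its fragments need not be close to solitons, the LHY attraction dominates at low density, and the couplings break Galilean invariance.

In this paper we prove that a weakly kicked QD stays bound forever, and that a strongly kicked one stays split for an exponentially long time. Where Galilean invariance is restored, we prove that the fragments never recombine. To our knowledge this is the first proof of the change of behavior reported in Refs.~\cite{Gangwar2022,Gangwar2023,Gangwar2024}. Our bounds bracket the transition and do not determine $v_c$ itself.

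Section~\ref{sec:2} introduces the model. In Sec.~\ref{sec:3} we treat weak kicks, strong kicks, the permanence of the splitting, and the strong coupling limit, in that order. Section~\ref{sec:4} summarizes the results and their limitations.

\section{Beyond mean-field model and conservation laws}
\label{sec:2}

The spinor $\psi=(\psi_\uparrow,\psi_\downarrow)^T$ obeys the dimensionless equation
\begin{equation}
i\partial_t\psi=(h+\mathcal V)\psi,\qquad h(p)=\tfrac12p^2+k\sigma_zp+\Omega\sigma_x,\qquad \mathcal V=an+bs\sigma_z-\gamma\sqrt n,
\label{eq:gp}
\end{equation}
where $p=-i\partial_x$, $n=|\psi|^2$ and $s=\psi^\dagger\sigma_z\psi$. Here $k\equiv k_L\ge0$ and $\Omega\ge0$ are the SO and Rabi couplings. The model of Ref.~\cite{Gangwar2023} has $a=\delta g$, $b=g-\delta g/2$ and $\gamma=g^{3/2}/\pi$, with $\delta g=g+g_{\uparrow\downarrow}$. We assume only $a,b\ge0$ and $\gamma>0$, which also covers the variants in Refs.~\cite{Gangwar2024,Kaur2026}. A prepared state $\phi$ is kicked according to
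\begin{equation}
\psi(x,0)=e^{-ivx\sigma_z}\phi(x),\qquad v\ge0.
\end{equation}

The total norm $N=\int n\,dx$, which we call the number of atoms, and the energy
\begin{equation}
E=\langle\psi,h\psi\rangle+U,\qquad U=\frac12\int(an^2+bs^2)\,dx-W,\qquad W=\frac{2\gamma}3\int n^{3/2}dx
\end{equation}
are conserved. With $J=\mathrm{Im}\,\psi^\dagger\psi'$, the local conservation laws are
\begin{subequations}
\label{eq:local}
\begin{gather}
\partial_tn+\partial_x(J+ks)=0,\qquad \partial_tJ+\partial_x\Pi=0,\\
\Pi=|\psi'|^2+k\,\mathrm{Im}\,\psi^\dagger\sigma_z\psi'-\tfrac14n''+P,\qquad P=\tfrac12(an^2+bs^2)-\tfrac\gamma3n^{3/2}.
\end{gather}
\end{subequations}

One inequality controls the attraction throughout. Let $\mathcal A(x)$ be a Hermitian matrix and $\theta(x)$ a real smooth cutoff whose support contains $N_\theta$ atoms. For every $\epsilon>0$,
\begin{equation}
\int\theta^2n^{3/2}\le\epsilon\int\left[\theta^2|(p+\mathcal A)\psi|^2+\theta'^2n\right]+C_\epsilon N_\theta^{2/3}\int\theta^2n.
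\label{eq:GN}
\end{equation}
To see this, put $f=|\psi|$ and let $\|\cdot\|$ be the $L^2$ norm. Since $\|\theta f\|_\infty^2\le\|\theta f\|\|(\theta f)'\|$, the left side is at most $N_\theta^{1/2}\|\theta f\|^{3/2}\|(\theta f)'\|^{1/2}$. Young's inequality and $|f'|\le|(p+\mathcal A)\psi|$ give Eq.~(\ref{eq:GN}).

With $\theta=1$ it shows that $E$ and $N$ bound the $H^1$ norm. The nonlinearity is locally Lipschitz on $H^1$, so solutions are global. The weighted forms of Eqs.~(\ref{eq:local}) used below are justified by the usual regularization~\cite{Cazenave2003}. Positive constants $C,c$ may depend on $\phi$ and the model parameters, but never on $v$ or $t$.

\section{Analytical results}
\label{sec:3}

Earlier work located $v_c$ at a minimum of the chemical potential or the energy as a function of $v$~\cite{Gangwar2023,Gangwar2024}. For a kicked ground state, however, the conserved energy has its absolute minimum at $v=0$. We work directly with the density and define the number of escaping atoms,
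\begin{equation}
N_{\rm esc}(v)=\lim_{x_0\to\infty}\ \sup_{t\ge0}\int_{|x|>x_0}n(x,t)\,dx.
\end{equation}
We say that the droplet survives if $N_{\rm esc}<N/2$, and take $v_c$ to be the infimum of the velocities at which it does not.

\subsection{Structure of the droplet and survival under weak kicks}

Let $\omega_0$ be the bottom of the spectrum of $h$, and let $e(M)$ be the infimum of $E-\omega_0M$ over states with $M$ atoms. A ground state is a state that attains it. The simulations of Ref.~\cite{Gangwar2023} use the mirror symmetry $\phi_\uparrow(x)=-\phi_\downarrow(-x)$, which the kick and the evolution preserve.

\medskip\noindent\textbf{Theorem 1.} \textit{For any $k$ and $\Omega$, every ground state decays exponentially. If $\phi$ is a mirror-symmetric ground state, then $N_{\rm esc}(v)\le Cv^2$.}

\medskip\noindent\textit{Proof.} We first show that removing atoms costs energy. The function $e$ is continuous, by rescaling amplitudes, and subadditive, by placing states far apart. For small $\delta$,
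\begin{equation}
-C\delta^{3/2}\le e(\delta)\le-c\delta^{5/3}.
\label{eq:small}
\end{equation}
The lower bound holds because a state with $E\le\omega_0\delta$ has $\|\psi'\|^2\le C\delta$, and hence $W\le C\delta^{3/2}$. For the upper bound, multiply a plane wave at the band bottom by a real envelope of width $\ell$. This gives $e(\delta)\le C\delta/\ell^2+C\delta^2/\ell-c\delta^{3/2}/\sqrt\ell$. Take $\ell$ to be a large multiple of $\delta^{-1/3}$.

Consider a minimizing sequence with $M$ atoms. Rescaling its amplitude to $M\pm\delta$ atoms changes its energy above the band bottom by $\pm\mu\delta+O(\delta^2)$, where $\mu=\langle\psi,(h-\omega_0+\mathcal V)\psi\rangle/M$. From $e(M)\le e(M-\delta)+e(\delta)$ we get $\limsup\mu\le C\delta-c\delta^{2/3}$. Fixing a small $\delta$ gives $\limsup\mu\le-c_1<0$, locally uniformly in $M>0$. Consequently
\begin{equation}
e(M+\delta)\le e(M)-c_1\delta+C\delta^2.
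\label{eq:slope}
\end{equation}

In particular, a ground state solves $(h-\omega_0+\mathcal V)\phi=\mu\phi$ with $\mu<0$ and $\mathcal V\to0$ at infinity. Perron's theorem~\cite{Coppel1965} states that if $y'=\mathcal M(x)y$, $y\ne0$ and $\mathcal M(x)\to\mathcal M_\infty$, then $x^{-1}\log|y|$ converges to the real part of an eigenvalue of $\mathcal M_\infty$. Thus
\begin{equation}
|\phi|+|\phi'|=e^{-\kappa x+o(x)}\qquad(x\to+\infty),
\label{eq:tail}
\end{equation}
and similarly at $-\infty$. Here $\kappa=|\mathrm{Im}\,p|$ for a root of $\det[h(p)-\omega_0-\mu]=0$. No root is real, so $\kappa>0$.

Next we show that two ground states $\phi_1,\phi_2$ with the same $\kappa$ bind:
\begin{equation}
e(M_1+M_2)<e(M_1)+e(M_2).
\label{eq:bind}
\end{equation}
On a unit interval the stationary equation gives $\sup|\phi_i'|\le C\sup|\phi_i|$. Hence for large $d$ there are $d_i\in[d,d+1]$ with $|\phi_i(d_i)|\ge e^{-\kappa d-o(d)}$. Set $\tilde\phi(x)=\sigma_x\phi_2(d_1+d_2-x)$, and adjust its phase so that $\mathrm{Re}\langle\phi_1,\tilde\phi\rangle=0$. Both states $\phi_1\pm\tilde\phi$ then have $M_1+M_2$ atoms.

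Write $f=|\phi_1|$ and $\tilde f=|\tilde\phi|$, and average the energies of these two states. The quadratic cross terms cancel, and the quartic ones are $O(f^2\tilde f^2)$. By convexity the average of $|\phi_1\pm\tilde\phi|^3$ is at least
\[
(f^2+\tilde f^2)^{3/2}\ge f^3+\tilde f^3+(2^{3/2}-2)\min(f,\tilde f)^3.
\]
By Eq.~(\ref{eq:tail}), both $f$ and $\tilde f$ exceed $e^{-\kappa d-o(d)}$ on an interval of length $e^{-o(d)}$ around $d_1$. The averaged interaction energy is therefore at most
\[
C\int f^2\tilde f^2-c\int\min(f,\tilde f)^3\le e^{-4\kappa d+o(d)}-e^{-3\kappa d-o(d)}<0,
\]
which proves Eq.~(\ref{eq:bind}).

For any $M>0$ we have $e(M)<0$, so a minimizing sequence cannot tend to zero uniformly. After translations, a subsequence has a nonzero weak limit with $M_1\le M$ atoms. The energy splits between this limit and the remainder~\cite{Brezis1983}. By subadditivity the limit is a ground state, and $e(M)=e(M_1)+e(M-M_1)$. Binding this ground state to its own mirror image gives
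\begin{equation}
e(2M)<2e(M)\qquad\text{for all }M>0.
\label{eq:double}
\end{equation}
Now define $G(m)=e(N-m)+2e(m/2)-e(N)$. It is positive on $(0,N]$ by Eq.~(\ref{eq:double}) and subadditivity. For small $m$, Eqs.~(\ref{eq:small}) and (\ref{eq:slope}) give $G(m)\ge c_1m-Cm^{3/2}$. Hence $G(m)\ge cm$ on $[0,N]$.

Finally we turn to the dynamics. The kick leaves $U$ unchanged and rotates the spin by the angle $2vx$. The energy of the kicked state therefore satisfies $d^2E/dv^2\le N+4\Omega\int x^2|\phi|^2$. It is minimal at $v=0$, so $E(v)-E(0)\le Cv^2$.

Choose $x_j\to\infty$ and times $t_j$ such that the number of atoms in $|x|>2x_j$ tends to $N_{\rm esc}$. By the definition of $N_{\rm esc}$, the number in $x_j<|x|<2x_j$ tends to zero. Cutting $\psi(t_j)$ smoothly in these two gaps changes the energy by a vanishing amount. Since $n$ is even, the three pieces have limiting norms $N-N_{\rm esc}$, $N_{\rm esc}/2$ and $N_{\rm esc}/2$. Thus
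\begin{equation}
G(N_{\rm esc})\le E(v)-E(0),
\label{eq:budget}
\end{equation}
and the theorem follows. $\square$

\medskip
For $k^2\ge\Omega$ or $k^2\le\Omega/4$, stability under weak kicks requires no assumption on the existence or symmetry of a ground state. These ranges include the cases $\Omega=1$, $k=0.5,1,2,3$ of Ref.~\cite{Gangwar2023}. The reason is that Eq.~(\ref{eq:bind}) then holds for any two ground states, as we now show.

Let $k^2\ge\Omega$ and $k>0$. If $\mu_1\ne\mu_2$, a transfer of atoms lowers the energy. If $\mu_1=\mu_2=\mu$, the characteristic equation is a quadratic in $p^2$ with discriminant $2k^2\mu<0$. Its four roots then share one value of $|\mathrm{Im}\,p|$, and the argument above applies.

Let $k^2\le\Omega/4$, and let $\phi_\pm$ be the components along the eigenvectors $|\pm\rangle=(1,\pm1)^T/\sqrt2$ of $\sigma_x$. Put $K=\|\phi'\|^2/2$, $E_{\rm so}=k\langle\phi,\sigma_zp\phi\rangle$ and $E_R=2\Omega\|\phi_+\|^2$. Comparison with the state $|\phi|\,|-\rangle$ gives $E_R\le-E_{\rm so}$. The Cauchy-Schwarz inequality gives $E_{\rm so}^2\le KE_R$, so $|E_{\rm so}|\le K$. The trial state $\phi(x/\lambda)$ now yields
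\[
e(\lambda M)-\lambda e(M)\le(1-\lambda)\left[(1+\lambda^{-1})K+E_{\rm so}\right]<0\qquad(\lambda>1).
\]
Applied to both ground states, this implies Eq.~(\ref{eq:bind}).

Extracting ground states as in the proof extends Eq.~(\ref{eq:bind}) to all $M_1,M_2>0$. Minimizing sequences are then compact up to translation. By the Cazenave-Lions argument~\cite{Cazenave1982}, ground states exist, and a weakly kicked one stays close in $H^1$ to the set of ground states for all times.

For $\Omega=0$ the survival bound is explicit. The ground state is $e^{-ikx\sigma_z}f|-\rangle$, where $f$ is the scalar droplet~\cite{Petrov2016}, and the kick adds exactly $Nv^2/2$ to its energy. Denote its energy function by $e_0$ and its peak amplitude by $f_m<2\gamma/(3a)$. The first integral of the stationary equation gives $\mu=af_m^2/2-2\gamma f_m/3$ and
\begin{equation}
\int f^j\,dx=2f_m^{j-1/2}\int_0^1\frac{y^{j-1}\,dy}{\sqrt{(1-y)[4\gamma/3-af_m(1+y)]}}.
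\label{eq:moments}
\end{equation}
As $f_m$ grows, $M$ increases and $\mu=e_0'(M)$ decreases. Hence $e_0$ and $G$ are concave. Since $G(N/2)\ge G(N)$, we have $G\ge G(N)$ on $[N/2,N]$. Equation~(\ref{eq:budget}) then gives
\begin{equation}
v_c\ge v_-,\qquad \frac{N_{\rm esc}}N\le\frac{v^2}{v_-^2},\qquad v_-^2=\frac2N\left[2e_0(N/2)-e_0(N)\right].
\label{eq:vminus}
\end{equation}

This bound decreases strictly with the mean-field repulsion. Indeed $\partial_ae_0=\frac12\int f^4$, and $\int f^4/\int f^2$ increases with $M$, because the weight in Eq.~(\ref{eq:moments}) shifts toward $y=1$ as $f_m$ grows. The limiting forms are
\[
v_-^2=\tfrac35(1-2^{-2/3})\left(\tfrac23\gamma^2N\right)^{2/3}\quad(a=0),\qquad v_-^2\simeq\frac{16\gamma^3}{81a^{5/2}N}\quad(a>0,\ N\to\infty).
\]
The first also holds asymptotically for $a>0$ and $N\to0$. Thus $v_-$ rises as $N^{1/3}$ and eventually falls as $N^{-1/2}$. These are the trends found numerically for the critical velocity at $\Omega=1$~\cite{Gangwar2023,Gangwar2024}.

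\subsection{Splitting into moving droplets}

We next consider large $v$, and $o(1)$ now refers to $v\to\infty$. Put $V=v-k$ and define
\begin{equation}
D(t)^2=\int(|x|-Vt)^2n\,dx,\qquad E_*=\sum_{\sigma=\uparrow,\downarrow}\int\left[\frac12|\phi_\sigma'|^2+\frac{a+b}2|\phi_\sigma|^4-\frac{2\gamma}3|\phi_\sigma|^3\right]dx.
\end{equation}
The first quantity measures the spread around the two trajectories $x=\pm Vt$. The second is the internal energy of the two components once they are apart.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $k$ and $\Omega$ be arbitrary, and let $\phi\in H^1$ with $|x|^3\phi\in L^2$, for example any ground state. For all sufficiently large $v$,}
\begin{equation}
D(t)\le C(1+t)^{1+C/v^2}\qquad\text{for all }t\ge0.
\label{eq:split}
\end{equation}
\textit{In particular, for $1\le t\le e^{cv^2}$ at most $C/v^2$ atoms lie in $|x|<Vt/2$. Suppose also that $E_*<0$, and that $k>0$ or $\Omega=0$. Then at each of these times some interval of unit length, within distance $Ct$ of $Vt$ or $-Vt$, contains at least $c$ atoms.}

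\medskip
The last statement describes a fragment that does not disperse. For a mirror-symmetric state there is one on each side. The proof uses a comoving energy, which combines the localized momentum of Ref.~\cite{Martel2006} with a propagation observable of the kind used by Graf and Derezi\'nski~\cite{Graf1990,Derezinski1993}.

\medskip\noindent\textit{Proof.} Fix a smooth even $\theta\ge0$, nonincreasing in $|y|$ and supported in $[-\frac12,\frac12]$, with $\int_0^{1/2}\theta^2dy=1$. Let $u(\xi)$ be odd with $u'=\theta(\xi/V)^2$. Then $u=V$ for $\xi\ge V/2$, and concavity gives $u\ge2\xi$ on $[0,V/2]$. Let $\Lambda$ be even with $\Lambda'=\xi u'$ and $\Lambda=v^2/2$ for $|\xi|\ge V/2$. With $\xi=x/t$, define
\begin{equation}
\mathcal E(t)=E-\int[u(\xi)J-\Lambda(\xi)n]\,dx.
\end{equation}
Introduce the velocity operator $w=p+k\sigma_z$ and the function $B=\Lambda-\frac12(|u|+k)^2$. Completing the square gives
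\begin{equation}
\mathcal E=Y+\int\psi^\dagger\left[k(|u|+u\sigma_z)+\Omega\sigma_x\right]\psi\,dx+U,\qquad Y=\int\left[\tfrac12|(w-u)\psi|^2+Bn\right]dx.
\label{eq:square}
\end{equation}
The function $B$ vanishes for $|\xi|\ge V/2$. For $\xi>0$ it obeys $-B'=u'(u+k-\xi)\ge uu'/2$. Therefore
\begin{equation}
\tfrac14(V^2-u^2)\le B\le Cv^2,\qquad Y\le2(\mathcal E+C_0),
\label{eq:coercive}
\end{equation}
where the second bound uses Eq.~(\ref{eq:GN}) without a cutoff.

We first control the growth of $\mathcal E$. Equations~(\ref{eq:local}) give, with $\theta=\theta(x/Vt)$,
\[
t\dot{\mathcal E}=-\int\theta^2\left\{\mathrm{Re}\left[((w-\xi-k\sigma_z)\psi)^\dagger(w-\xi)\psi\right]-\tfrac14n''+P\right\}dx.
\]
The first term in braces is at least $\frac12|(w-\xi)\psi|^2-\frac12k^2n$. Integrating $n''$ by parts and applying Eq.~(\ref{eq:GN}) to $P$, we find
\[
t\dot{\mathcal E}\le\int\theta^2\left[Cn-\tfrac14|(w-\xi)\psi|^2\right]dx+\frac C{(Vt)^2}.
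\]
On the support of $\theta$ we have $|u-\xi|\ge|u|/2$, so $V^2/4\le B+(u-\xi)^2$. It follows that
\[
\tfrac14V^2n\le Bn+2|(w-u)\psi|^2+2|(w-\xi)\psi|^2.
\]
For large $V$ the contribution of the last term is absorbed by the negative term above. This leaves $t\dot{\mathcal E}\le CY/V^2+C/(Vt)^2$. Put $t_0=v^{-2/3}$. Gronwall's inequality gives
\begin{equation}
\mathcal E(t)+C_0\le\left[\mathcal E(\tau)+C_0+Cv^{-2/3}\right](t/\tau)^{C/v^2},\qquad t_0\le\tau\le t.
\label{eq:gronwall}
\end{equation}

Next we show that $\mathcal E(t_0)=E_*+o(1)$. Write $\psi=e^{ivx}R+e^{-ivx}L$, where the spinors $R$ and $L$ solve the linear equations
\[
i\partial_tR=[h(p+v)+\mathcal V]R,\qquad i\partial_tL=[h(p-v)+\mathcal V]L.
\]
Here $\mathcal V$ is the potential of the full solution, $R(0)=(0,\phi_\downarrow)^T$ and $L(0)=(\phi_\uparrow,0)^T$. Only the Rabi term flips the spin, so $\|R_\uparrow\|+\|L_\downarrow\|\le Ct$. As long as $\|R\|_{H^1}+\|L\|_{H^1}\le2\|\phi\|_{H^1}$, we have $\|\psi\|_\infty\le C$ and
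\[
\|\mathcal V'\|\le C\|(p+v\sigma_z)\psi\|\le C\left(\|R'\|+\|L'\|+2v\|R_\uparrow\|+2v\|L_\downarrow\|\right)\le C(1+vt).
\]
Treat $\mathcal V+\Omega\sigma_x$ as a perturbation in Duhamel's formula. Up to phases independent of $x$,
\begin{equation}
R=\begin{pmatrix}0\\ \phi_\downarrow(x-Vt)\end{pmatrix}+O(t+vt^2),\qquad L=\begin{pmatrix}\phi_\uparrow(x+Vt)\\0\end{pmatrix}+O(t+vt^2)
\label{eq:short}
\end{equation}
in $H^1$. Since $vt_0^2\to0$, the assumed bound persists by continuity on all of $[0,t_0]$.

We also need a sharper estimate for the atoms left behind. The density $|R|^2$ has current $\mathrm{Im}\,R^\dagger R'+R^\dagger(v+k\sigma_z)R$, and $v+k\sigma_z\ge V$. For the weight $z=(Vt-\ell-x)_+$ with $\ell=Vt_0/4$, this gives
\[
\frac d{dt}\|zR\|\le\|R'\|_{L^2(x<Vt-\ell)}=o(1),\qquad 0\le t\le t_0.
\]
Initially $\|zR\|=O(\ell^{-2})\,o(1)=o(t_0)$, by the moment assumption. At $t=t_0$ we have $z\ge\ell$ on $x<Vt_0/2$. Hence
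\begin{equation}
\|R(t_0)\|_{L^2(x<Vt_0/2)}=o(1/v),
\label{eq:behind}
\end{equation}
and the mirror estimate holds for $L$.

Now $(w-u)e^{ivx}R=e^{ivx}[p+(V-u)+k(1+\sigma_z)]R$. By Eqs.~(\ref{eq:short}) and (\ref{eq:behind}), this equals $e^{ivx}pR+o(1)$ in $L^2$ at time $t_0$. The term with $L$ is treated in the same way, and the overlap of the two packets tends to zero. The same estimates give $\int Bn=o(1)$ and
\[
\int k\,\psi^\dagger(|u|+u\sigma_z)\psi\,dx\le Cv(t_0^2+v^{-2})=o(1).
\]
The Rabi energy tends to zero, and $U$ tends to the sum of its values for the separate components. Equation~(\ref{eq:square}) thus gives $\mathcal E(t_0)=E_*+o(1)$.

It remains to read off the conclusions. For $t\le t_0$, we have $D\le\|(x-Vt)R\|+\|(x+Vt)L\|\le C$, since both norms have bounded time derivatives. For $t\ge t_0$, the continuity equation and $(V-|u|)^2\le4B$ give
\[
\dot D\le\|(w-V\,\mathrm{sgn}\,x)\psi\|\le C\sqrt Y.
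\]
Equations~(\ref{eq:coercive}) and (\ref{eq:gronwall}) then prove Eq.~(\ref{eq:split}). Chebyshev's inequality bounds the number of atoms in $|x|<Vt/2$.

If $k>0$, the matrix $B+k(|u|+u\sigma_z)+\Omega\sigma_x$ is at least $-\Omega^2/(kV)$. Indeed $B\ge3V^2/16\ge\Omega$ where $|u|\le V/2$. Elsewhere its lowest eigenvalue is at least $k|u|-\sqrt{k^2u^2+\Omega^2}$. If $\Omega=0$ the matrix is nonnegative. In both cases $W\ge-\mathcal E-o(1)$.

For $E_*<0$ and small $c$, Eq.~(\ref{eq:gronwall}) therefore gives $W\ge|E_*|/2$ up to $t=e^{cv^2}$. Hence $\|\psi\|_\infty\ge3|E_*|/(4\gamma N)$. Since $\|\,|\psi|'\|^2\le2Y\le C$, a unit interval around the peak holds at least $c$ atoms. Equation~(\ref{eq:split}) places this interval within $Ct$ of $\pm Vt$. $\square$

\medskip
The condition $E_*<0$ is easy to test. For the scalar droplet $\phi=f|-\rangle$, the virial identity $\int(2f'^2+af^4)=W$ gives
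\[
E_*=\frac b4\int f^4\,dx-\left(\frac1{\sqrt2}-\frac14\right)W.
\]
This is negative for small $N$. Because $f<2\gamma/(3a)$, it is negative for every $N$ when $b\le(2\sqrt2-1)a$. In the model of Ref.~\cite{Gangwar2023} this holds for $\delta g/g\ge0.43$.

\subsection{Permanence of the splitting}

The factor $t^{C/v^2}$ in Eq.~(\ref{eq:gronwall}) leaves room for a very slow return of the fragments. We now exclude it when the equations are Galilean invariant.

\medskip\noindent\textbf{Theorem 3.} \textit{Let $k\Omega=0$ and let $\phi$ be as in Theorem~2. For all sufficiently large $v$ we have $D(t)\le C(1+t)$, and the other conclusions of Theorem~2 hold for all $t\ge1$. In particular $N_{\rm esc}\ge N-C/v^2$.}

\medskip
We need a lemma, which we state for components with possibly different masses $m_\alpha$. Let $\varrho=\sum_\alpha m_\alpha|\psi_\alpha|^2$. Suppose that an $H^1$ solution of finite variance satisfies
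\begin{equation}
\partial_t\varrho+\partial_xJ=0,\qquad \partial_tJ+\partial_x\Pi=0,\qquad \Pi=\sum_\alpha\frac{|\psi_\alpha'|^2-\frac14(|\psi_\alpha|^2)''}{m_\alpha}+P,\qquad P\ge-\frac\gamma3n^{3/2}.
\label{eq:galilei}
\end{equation}
Write $\langle F\rangle_t=\int F(x/t)\varrho\,dx$.

\medskip\noindent\textbf{Lemma.} \textit{For every even convex $F$ with bounded slope, and all $t'\ge t>0$,}
\begin{equation}
\langle F\rangle_{t'}\ge\langle F\rangle_t-C\|F'\|_\infty\left(t^{-1}+t^{-1/5}\right).
\label{eq:lemma}
\end{equation}
\textit{The constant depends only on $\gamma$, the masses, $N$ and $\int|x|n(x,0)\,dx$.}

\medskip
The proof uses a potential for the mass-momentum tensor, as in Serre's work on gas dynamics~\cite{Serre2018}. That potential is convex for a classical gas with positive pressure. Our pressure can be negative, and a sup-convolution~\cite{Lasry1986} lets us evaluate it only where the gas is dilute.

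\medskip\noindent\textit{Proof.} Let $\Phi(t,x)=\frac12\int|x-y|\varrho(y,t)\,dy$. Smooth it in $x$ by setting $\Phi_\ell=\eta*\Phi$ with $\eta(x)=\ell^{-1}\chi(x/\ell)^2$. Here $\chi$ is smooth, even and supported in $[-1,1]$, with $\int\chi^2=1$. By Eqs.~(\ref{eq:galilei}), $\Phi_\ell$ is $C^2$ and $\partial_x^2\Phi_\ell=\eta*\varrho$. For any constant $\xi$,
\begin{equation}
(\partial_t+\xi\partial_x)^2\Phi_\ell=\eta*\left[\sum_\alpha\frac{|(p-m_\alpha\xi)\psi_\alpha|^2-\frac14(|\psi_\alpha|^2)''}{m_\alpha}+P\right].
\label{eq:hessian}
\end{equation}
For $\lambda>0$ define
\[
Q(\tau)=\max_y\left[\Phi_\ell(\tau,\xi\tau+y)-\tfrac12\lambda y^2\right].
\]
Since $\Phi$ is convex in $x$ with bounded slope, $0\le Q(\tau)-\Phi(\tau,\xi\tau)\le C(\ell+1/\lambda)$.

Fix $\tau_*$, a maximizer $y_*$, and $x_*=\xi\tau_*+y_*$. Comparing with $y_*\pm3\ell$ gives, at time $\tau_*$,
\[
9\lambda\ell^2\ge\Phi_\ell(x_*+3\ell)+\Phi_\ell(x_*-3\ell)-2\Phi_\ell(x_*)\ge\ell\int_{|x-x_*|<\ell}\varrho\,dx.
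\]
So at most $C\lambda\ell$ atoms lie within $\ell$ of $x_*$. Apply Eq.~(\ref{eq:GN}) with the cutoff $\chi((x-x_*)/\ell)$, and integrate the second derivatives by parts. At $(\tau_*,x_*)$ the right side of Eq.~(\ref{eq:hessian}) is then at least $-S$, where
\[
S=C\left(\lambda\ell^{-2}+\lambda^{5/3}\ell^{2/3}\right).
\]

Holding $y=y_*$ fixed therefore gives a $C^2$ function that touches $Q$ from below at $\tau_*$, with second derivative at least $-S$ there. It follows that $Q(\tau)+S\tau^2/2$ is convex. Otherwise, for some $\epsilon>0$, the continuous function $Q+(S+\epsilon)\tau^2/2$ minus a chord would have an interior maximum. The touching function at that point would have second derivative at most $-S-\epsilon$.

For $t\le t'\le2t$, convexity on $[0,t']$ gives
\[
\frac{\Phi(t,\xi t)}t\le\frac{\Phi(t',\xi t')}{t'}+\frac Ct\left(1+\ell+\lambda^{-1}+St^2\right).
\]
With $\ell=t^{1/5}$ and $\lambda=t^{-4/5}$, the error is at most $C(t^{-1}+t^{-1/5})$, uniformly in $\xi$. These errors are summable over $t,2t,4t,\dots$, so the bound extends to every $t'\ge t$. Finally $F(\zeta)=\mathrm{const}+\frac12\int|\zeta-\xi|\,dF'(\xi)$. Integrating the bound against the positive measure $dF'$ proves Eq.~(\ref{eq:lemma}). $\square$

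\medskip\noindent\textit{Proof of Theorem 3.} If $\Omega=0$, multiplication by $e^{ikx\sigma_z}$ removes the SO coupling and replaces $v$ by $V$. We may therefore take $k=0$, so that Eqs.~(\ref{eq:galilei}) hold with unit masses. The function $F=\xi u-\Lambda$ is even and convex, with $F'=u$. The continuity equation gives
\[
\frac d{dt}\left[tI(t)\right]=\mathcal E(t),\qquad I(t)=E-\langle F\rangle_t.
\]
Let $t_1=v^{10}$. Equation~(\ref{eq:gronwall}) gives $\mathcal E\le E_*+o(1)$ on $[t_0,t_1]$. Since $|t_0I(t_0)|\le Cv^2$, we get $I(t_1)\le E_*+o(1)$. By the lemma, $I(t)\le I(t_1)+C/v$ for all $t\ge t_1$. Hence, uniformly in $t\ge t_1$,
\[
\frac1t\int_{t_0}^t\mathcal E(\tau)\,d\tau\le E_*+o(1).
\]
Multiply Eq.~(\ref{eq:gronwall}) by $(\tau/t)^{C/v^2}$ and average over $\tau\in[t_0,t]$. The average of this factor is $1-o(1)$, so $\mathcal E(t)\le E_*+o(1)$ for all $t\ge t_0$. The last part of the proof of Theorem~2 now applies without a time limit. $\square$

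\subsection{Dynamics of the bright droplet at strong coupling}

In Ref.~\cite{Gangwar2023} the Rabi coupling is much larger than the binding energy per atom. This motivates the limit $\Omega\to\infty$ at fixed $r=k^2/\Omega<1$. The limiting system has components $Z_\pm$ along $|\pm\rangle$, masses $m_\pm=(1\pm r)^{-1}$, and energy
\begin{equation}
\bar E=\int\left[\sum_\pm\frac{1\pm r}2|Z_\pm'|^2+\frac a2n^2+b|Z_+|^2|Z_-|^2-\frac{2\gamma}3n^{3/2}\right]dx.
\label{eq:limit}
\end{equation}
Its ground state is $f|-\rangle$, where $f$ is now the even scalar droplet of effective mass $m_-$. Its energy function is $e_r(M)=\sqrt{1-r}\,e_0(M/\sqrt{1-r})$.

\medskip\noindent\textbf{Theorem 4.} \textit{Let $\phi=f|-\rangle$. As $\Omega\to\infty$, $e^{i\Omega t\sigma_x}\psi$ converges in $H^1$ to the solution $Z$ of the system~(\ref{eq:limit}), uniformly on bounded time intervals. This solution survives whenever}
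\begin{equation}
v^2<\frac{2e_r(N/2)-e_r(N)}{(1+r)N/2+\int x^2(rf'^2+bf^4)\,dx}.
\label{eq:vbar}
\end{equation}
\textit{For large $v$ it splits permanently along the velocities $\xi_j\in\{\pm(1+r)v,\ \pm(1-r)v\}$:}
\begin{equation}
\sup_{t\ge1}\int\min_j(x/t-\xi_j)^2|Z|^2dx=o(v^2).
\label{eq:four}
\end{equation}

\medskip\noindent\textit{Proof.} At fixed $p$, the eigenvectors of $h$ tend to $|\pm\rangle$ and $\sqrt{\Omega^2+k^2p^2}-\Omega\to rp^2/2$. The unitary propagator $e^{i\Omega t\sigma_x}e^{-i(t-\tau)h}e^{-i\Omega\tau\sigma_x}$ therefore converges strongly on $H^1$ to $e^{-i(t-\tau)(1+r\sigma_x)p^2/2}$, uniformly for bounded times. For the rotating field $\tilde\psi=e^{i\Omega t\sigma_x}\psi$, the nonlinearity is
\[
\left(an-\gamma\sqrt n+b|\tilde\psi_\mp|^2\right)\tilde\psi_\pm+b\,e^{\pm4i\Omega t}\tilde\psi_\mp^2\tilde\psi_\pm^*.
\]
Insert $Z$ into Duhamel's formula for $\tilde\psi$. The contribution of the oscillating term tends to zero by the Riemann-Lebesgue lemma. The local Lipschitz bound and Gronwall's inequality then give the convergence.

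The kicked state is $Z_-=f\cos vx$, $Z_+=-if\sin vx$. Its excess energy is
\[
\Delta\bar E=\frac{Nv^2}2+\int\left[rf'^2\sin^2vx-\frac r2v^2f^2\cos2vx+\frac b4f^4\sin^22vx\right]dx.
\]
This is at most $v^2$ times the denominator in Eq.~(\ref{eq:vbar}). The density stays even and $e_r$ is concave, so the argument leading to Eq.~(\ref{eq:vminus}) proves survival.

For large $v$ we have $\bar E=\frac12Nv^2+o(v^2)$. By Eq.~(\ref{eq:GN}), the kinetic energy $K$ never exceeds $\frac12Nv^2+o(v^2)$. Since $\frac d{dt}(\int x^2\varrho)^{1/2}\le\sqrt{2K}$, it follows that
\begin{equation}
\langle\xi^2/2\rangle_t\le\tfrac12Nv^2+o(v^2),\qquad t\ge t_0.
\label{eq:upper}
\end{equation}
Let $Z^{0}$ be the free evolution and $\bar{\mathcal V}$ the real nonlinear potential. The Fourier transform of $f$ is integrable, so $\|Z^0\|_\infty\le C$. Also $\|Z\|_\infty\le C\sqrt v$. Hence $\frac d{dt}\|Z-Z^0\|\le\|\bar{\mathcal V}Z^0\|\le C\sqrt v$, and $Z(t_0)=Z^0(t_0)+o(1)$ in $L^2$.

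Each component $Z^0_\pm(t_0)$ consists of two packets of bounded width with $N/4$ atoms each, moving at speed $(1\pm r)v$. Take $F(\xi)=\max_j(\xi_j\xi-\xi_j^2/2)$. Then $\langle F\rangle_{t_0}\ge\frac12Nv^2-o(v^2)$. The system obeys Eqs.~(\ref{eq:galilei}), so the lemma extends this bound to all $t\ge t_0$ with a loss of only $O(v^{5/3})$. Subtract it from Eq.~(\ref{eq:upper}) and use $\xi^2/2-F=\frac12\min_j(\xi-\xi_j)^2$. This gives Eq.~(\ref{eq:four}). $\square$

\medskip
As an example, take $g=0.5$, $\delta g=0$, $r=1/4$ and $N=1$. Then $f\approx0.304\,\mathrm{sech}^2(0.123x)$, and Eq.~(\ref{eq:vbar}) guarantees survival up to $v\approx0.07$. The simulations at $\Omega=1$, $k=0.5$ show breathing at $v=0.1$ and fragmentation at $v=0.5$~\cite{Gangwar2023}.

\section{Summary and Conclusions}
\label{sec:4}

We have analyzed the kicked one-dimensional SO coupled QD without an ansatz for its dynamics. For arbitrary couplings, a mirror-symmetric ground state loses at most $O(v^2)$ atoms over its whole evolution. After a strong kick, at most $O(v^{-2})$ atoms remain near the center up to times $\exp(cv^2)$. Self-bound fragments persist over that period when $E_*<0$, provided $k>0$ or $\Omega=0$. The splitting is permanent when $k\Omega=0$ and in the strong coupling limit of the bright droplet. In these cases the critical velocity, defined by the infinite-time fate of the droplet, is positive and finite. Equations~(\ref{eq:vminus}) and (\ref{eq:vbar}) bound it from below.

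Several questions remain open. We have not evaluated the velocity above which the splitting theorems apply, or shown that survival changes to splitting only once. The trends in $\delta g$ and $N$ are proved for the bound $v_-$ and not for $v_c$. When both couplings are finite and nonzero, recombination after an exponentially long time is not excluded. Finally, all results concern Eq.~(\ref{eq:gp}), in which the LHY term is taken to be independent of the couplings and of the kick.

\begin{thebibliography}{99}
\bibitem{Petrov2015} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{Cabrera2018} C. R. Cabrera et al., Science \textbf{359}, 301 (2018).
\bibitem{Semeghini2018} G. Semeghini et al., Phys. Rev. Lett. \textbf{120}, 235301 (2018).
\bibitem{Petrov2016} D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. \textbf{117}, 100401 (2016).
\bibitem{Astrakharchik2018} G. E. Astrakharchik and B. A. Malomed, Phys. Rev. A \textbf{98}, 013631 (2018).
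\bibitem{Tononi2019} A. Tononi, Y. Wang, and L. Salasnich, Phys. Rev. A \textbf{99}, 063618 (2019).
\bibitem{Gangwar2022} S. Gangwar, R. Ravisankar, P. Muruganandam, and P. K. Mishra, Phys. Rev. A \textbf{106}, 063315 (2022).
\bibitem{Gangwar2023} S. Gangwar, R. Ravisankar, P. Muruganandam, and P. K. Mishra, arXiv:2303.01216.
\bibitem{Gangwar2024} S. Gangwar, R. Ravisankar, S. I. Mistakidis, P. Muruganandam, and P. K. Mishra, Phys. Rev. A \textbf{109}, 013321 (2024); arXiv:2307.16742.
\bibitem{Kaur2026} H. Kaur, Ritu, Rajat, K. Suthar, and S. Gautam, arXiv:2610.39361.
\bibitem{Kaup1993} D. J. Kaup, B. A. Malomed, and R. S. Tasgal, Phys. Rev. E \textbf{48}, 3049 (1993).
\bibitem{AbouSalem2009} W. K. Abou Salem, J. Fr\"ohlich, and I. M. Sigal, Commun. Math. Phys. \textbf{291}, 151 (2009).
\bibitem{Martel2006} Y. Martel, F. Merle, and T.-P. Tsai, Duke Math. J. \textbf{133}, 405 (2006).
\bibitem{Cazenave2003} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
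\bibitem{Coppel1965} W. A. Coppel, \textit{Stability and Asymptotic Behavior of Differential Equations} (Heath, Boston, 1965), Chap.~IV.
\bibitem{Brezis1983} H. Brezis and E. H. Lieb, Proc. Am. Math. Soc. \textbf{88}, 486 (1983).
\bibitem{Cazenave1982} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).
\bibitem{Graf1990} G. M. Graf, Commun. Math. Phys. \textbf{132}, 73 (1990).
\bibitem{Derezinski1993} J. Derezi\'nski, Ann. Math. \textbf{138}, 427 (1993).
\bibitem{Serre2018} D. Serre, Ann. Inst. H. Poincar\'e C \textbf{35}, 1209 (2018); arXiv:1705.00331.
\bibitem{Lasry1986} J.-M. Lasry and P.-L. Lions, Isr. J. Math. \textbf{55}, 257 (1986).
\end{thebibliography}

\end{document}
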